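\documentclass[10pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}[defn]{Example}
\newtheorem{rmk}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{corollary}[defn]{Corollary}
\newtheorem{lemma}[defn]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\sO}{\mathcal O}
\newcommand{\sC}{\mathcal C}
\newcommand{\sA}{\mathcal A}
\newcommand{\sX}{\mathcal X}
\newcommand{\g}{\mathfrak g}
\newcommand{\MSp}{\operatorname{MSp}}
\newcommand{\MGL}{\operatorname{MGL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
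\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\At}{\operatorname{At}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\chr}{\operatorname{char}}

\title{Symplectic Varieties in the Algebraic Symplectic Bordism Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Chern numbers of symplectic varieties satisfy congruences which fail in the algebraic symplectic bordism ring $\MSp^*$. In particular, over an infinite perfect field of characteristic $p\ge5$, symplectic varieties do not generate $\MSp^*[1/2]$. In dimension at most $2p-4$ we prove that the $p$-th power of every Atiyah class vanishes, and we determine all linear relations among their Chern numbers modulo $p$. In characteristic zero we prove that the Mukai vectors on a symplectic $2n$-fold with symplectic good reduction at $\ell\ge5$ have only the $\ell$-denominators expected in dimension $n$. The $\ell$-part of the index of the subgroup of $\MSp^{-2n}$ spanned by such varieties therefore grows at least exponentially with $n$.
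\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Motivation}
Let $k$ be an infinite perfect field of characteristic different from $2$, and let $\MSp^*=\MSp^{2*,*}(k)$ be the diagonal coefficient ring of the symplectic cobordism spectrum of Panin and Walter \cite{PW}. By a \emph{symplectic variety} we mean a smooth projective variety with a nondegenerate $2$-form. The Pontryagin--Thom construction assigns a class in $\MSp^{-2n}$ to each symplectic variety of dimension $2n$. Do these classes generate the ring?

At the level of rational Chern numbers the answer is yes. Oberdieck, Song and Voisin \cite{OSV} proved that the Hilbert schemes of points on a K3 surface are polynomial generators; see also \cite{BDKM}. They ask what constraints the cobordism class of a hyperk\"ahler manifold satisfies. Roberts and Sawon \cite[\S5]{RS} had also asked for new constraints, and raised the question of integrality of Rozansky--Witten invariants.

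Gigli \cite{Gigli} studied $\MSp^*$ at the odd primes $\ell\neq\chr k$. He showed that the $(\eta,\ell)$-completed ring is polynomial, with one generator in each even dimension $2n$. When $2n+1$ is not a power of $\ell$, a class is a generator exactly when its Newton number $s_{2n}$ is prime to $\ell$. His generators, modelled on Stong's \cite{Stong}, are not symplectic varieties. Their tangent bundles become symplectic only after a twist of Thom spaces. It remained open whether the twist is needed because few symplectic varieties are known, or because of an obstruction.

We show that there is an obstruction. At a prime $\ell\ge5$ it first appears in dimension $\ell+1$, and it does not follow from the Riemann--Roch theorem.

\subsection*{Strategy and final results}
Contraction with the inverse of the symplectic form is an operator $\Lambda$ on Hodge cohomology. Through Kapranov's Lie algebra $T_X[-1]$ \cite{Kapranov}, characteristic classes become invariant polynomials and $\Lambda$ becomes a Laplacian. The operator $\Lambda$ also belongs to an action of $\operatorname{SL}_2(\Z)$ which exchanges forms of degrees $n+i$ and $n-i$. We compute $\Lambda$ on characteristic classes, keeping track of denominators. We then use the action to transfer integrality from low degrees to high degrees.

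The first result needs no lifting to characteristic zero, and the form need not be closed.

\begin{introthm}\label{intro:A}
Let $X$ be a symplectic variety of dimension $2n\le 2p-4$ over a field of characteristic $p\ge5$. Then the Newton class $s_{p-1}(T_X)$ vanishes in Hodge cohomology, and $\At(E)^p=0$ for every vector bundle $E$ on $X$.

The mod $p$ Chern numbers of all such $X$ span exactly the same space as those of the $2n$-dimensional products of Hilbert schemes $S^{[j]}$ of a K3 surface with $2j\le p-3$.
\end{introthm}

See Theorems \ref{thm:vanishing} and \ref{thm:span}; the former has a version in higher dimensions.

On a variety of dimension $d$, the universal power of $\ell$ in the denominators of Chern characters and Todd classes is $\ell^{\lfloor d/(\ell-1)\rfloor}$; compare \cite{Adams}. Our second result halves $d$.

\begin{introthm}\label{intro:B}
Let $R$ be a discrete valuation ring of mixed characteristic $(0,\ell)$, with $\ell\ge5$. Let $\sX$ be a smooth projective $R$-scheme of relative dimension $2n$ with a nondegenerate $2$-form, and let $X$ be its generic fibre. For every $E\in K_0(X)$, the class
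\[
\ell^{\lfloor n/(\ell-1)\rfloor}\,\ch(E)\,\td(X)^{1/2}
\]
comes from the Hodge cohomology of $\sX$.
\end{introthm}

See Theorem \ref{thm:mukai}. The exponent is optimal whenever $n$ is a power of $\ell$.

We say that a symplectic variety has \emph{symplectic good reduction at $\ell$} if it has the same Chern numbers as some $X$ as in Theorem \ref{intro:B}. Thus it is enough for one deformation to have such a model.

\begin{introthm}\label{intro:C}
Let $\ell\ge5$ be a prime.
\begin{enumerate}
\item Suppose that $\chr k=\ell$ and that the residue of $n$ modulo $\ell$ lies in $[\frac{\ell+1}2,\ell-2]$. Then the classes of all symplectic $2n$-folds over $k$ lie in a subgroup of index $\ell$ of $\MSp^{-2n}$.
\item Suppose that $q/2<n<q-q/\ell$ for a power $q$ of $\ell$. Then $\ell$ divides $s_{2n}[X]$ for every symplectic $2n$-fold $X$ with symplectic good reduction at $\ell$. Some class of $\MSp^{-2n}$ has $s_{2n}$ prime to $\ell$.
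\item For every $n$, the classes of the symplectic $2n$-folds with symplectic good reduction at $\ell$ lie in a subgroup of $\MSp^{-2n}$ of index $\ell^N$, where
\[
N\ge\Big\lfloor\frac{2n}{\ell+1}\Big\rfloor-\Big\lfloor\frac{n}{\ell-1}\Big\rfloor .
\]
\end{enumerate}
\end{introthm}

This is proved in \S\ref{subsec:final}. For $\ell\ne\chr k$, part (2) and Gigli's criterion show that no linear combination of these varieties is a polynomial generator in those degrees.

These results have three limitations. In characteristic zero we have not removed the hypothesis of good reduction, and it matters only for the small primes $\ell\le2n+1$, where it does not come for free. The proofs use a form on $T_X$ itself, so they do not cover varieties that are only stably symplectic. Finally, we obtain nothing at the primes $2$ and $3$.

Our method comes from Rozansky--Witten theory. Hitchin and Sawon \cite{HS} computed $\int\td^{1/2}$ with it, and Nieper-Wi\ss kirchen \cite{NW} computed $\Lambda\td^{1/2}$. Proposition \ref{prop:heat} is an instance of the Harish-Chandra--Duflo formula, whose diagrammatic form is the wheeling theorem \cite{BLT}. We include a direct proof, but claim no novelty for it. The description of two-loop diagrams by polynomials in three variables is standard in the theory of Vassiliev invariants. Rozansky--Witten classes in characteristic $p$ appear in \cite{BKTV}, in connection with quantization. What is new here, as far as we know, are the vanishing and integrality theorems and their consequences for cobordism.

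\subsection*{Organization of the paper}
In \S\ref{sec:prelim} we recall the twisted bordism classes, the Lie algebra of a symplectic scheme and the Lefschetz operators. In \S\ref{sec:laplace} we compute Laplacians. The vanishing theorem is proved in \S\ref{sec:charp} and the integrality theorem in \S\ref{sec:mukai}. In \S\ref{sec:bordism} we apply both to $\MSp^*$.

\subsection*{Notations and conventions}
The letter $\ell$ denotes a prime $\ge5$, and $\nu_\ell$ is the $\ell$-adic valuation. A power of a prime has positive exponent. We write $s_m(E)$ for the sum of the $m$-th powers of the Chern roots of $E$, and $s_m$, $c_m$, $\td$ for the classes of the tangent bundle. The Chern roots of a symplectic bundle of rank $2n$ are written $\pm\xi_1,\dots,\pm\xi_n$, so that
\begin{equation}\label{eq:sqrt}
\td^{1/2}=\prod_{i=1}^n\frac{\xi_i}{2\sinh(\xi_i/2)} .
\end{equation}

\section{Preliminaries}\label{sec:prelim}

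\subsection{Characteristic numbers of symplectic bordism classes}
The map $\MSp\to\MGL$ and the motivic Hurewicz map assign an integer $\gamma[y]$ to each $y\in\MSp^{-2n}$ and each integral polynomial $\gamma$ of degree $2n$ in the tangential Chern classes. These numbers are additive in $y$ and obey the usual product formula. For the class of a symplectic variety they are its Chern numbers.

\begin{prop}[{\cite[\S3 and \S6]{Gigli}}]\label{prop:twisted}
Let $d\ge1$ and suppose that $2d+1$ is not a power of $\ell$. There is a class $y_{2d}\in\MSp^{-2d}$ such that $s_{2d}[y_{2d}]$ is prime to $\ell$ and $\td[y_{2d}]\in\Z$.
\end{prop}

We recall the construction, to make clear that $\ell=\chr k$ is allowed. Write $2d+2=\sum a_i\ell^i$ in base $\ell$. Let $Y\subset\prod_i(\mathbb P^{\ell^i})^{a_i}$ be a smooth intersection of two divisors of multidegree $(1,\dots,1)$. The class $y_{2d}$ is obtained by replacing some line bundles in the stable tangent bundle of $Y$ with their duals. On polynomials in the even Newton classes, its characteristic numbers are those of $Y$ up to a common sign. In particular
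\[
s_{2d}[y_{2d}]=\pm\,2\,(2d+2)!\Big/\prod_i(\ell^i!)^{a_i},
\]
which is prime to $\ell$ by Legendre's formula. The canonical bundle of $Y$ is a square, so $\td[y_{2d}]=\pm\hat A(Y)=\pm\chi(Y,K_Y^{1/2})$ is an integer.

Let $S$ be the Fermat quartic surface over $\Z[1/2]$. Its Hilbert schemes $S^{[j]}$ are smooth, projective and symplectic; see \cite{FL} for positive characteristic. Their Chern numbers do not depend on the fibre, and \cite{OSV} gives
\begin{equation}\label{eq:OSV}
s_{2j}[S^{[j]}]=(-1)^j\frac{(2j)!\,(2j+2)!}{j!^4\,(2j-1)} .
\end{equation}

\subsection{The Lie algebra of a symplectic scheme}
Until the end of \S\ref{sec:laplace}, $R$ is a field or a discrete valuation ring in which $6$ is invertible. The scheme $X$ is smooth and quasi-projective of relative dimension $2n$ over $R$, with a nondegenerate form $\sigma\in H^0(X,\Omega^2_{X/R})$.

Take the full subcategory of the derived category of $X$ whose objects are finite sums of shifts of vector bundles. Let $\sC$ be its orbit category for the shift $[2]$, so that
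\[
\Hom_\sC(E,F)=\bigoplus_i\Hom(E,F[2i]).
\]
This is a rigid symmetric monoidal $R$-linear category. Put $\g=T_X[-1]$. The Atiyah classes are morphisms $\rho_E:\g\otimes E\to E$ with the following properties \cite{Kapranov,RW}:
\begin{enumerate}
\item they are natural for all morphisms of $\sC$;
\item they satisfy the Leibniz rule for tensor products, and $\rho_\sO=0$;
\item $\rho_\g$ is antisymmetric.
\end{enumerate}
These hold over any base. The first two come from the sequence of first-order jets. The third holds because \'etale coordinates provide local torsion-free connections.

Naturality with respect to the morphism $\rho_E$ itself says that $\g$ is a Lie algebra in $\sC$ and that every object is a $\g$-module. Every morphism of $\sC$ is $\g$-linear. In particular $\sigma$ is a nondegenerate invariant symmetric form $\langle-,-\rangle$ on $\g$.

\begin{defn}
For $M\in\sC$, the module of \emph{polynomial maps} $\g\to M$ of degree $m$ is
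\[
P^m(M)=\Hom_\sC(\sO,\Omega^m[m]\otimes M).
\]
We abbreviate $P^m(\sO)$ to $P^m$.
\end{defn}

Here $\Omega^m[m]$ is the $m$-th symmetric power of $\g^\vee$, regarded as a quotient of the tensor power. Hence a morphism $F:\g^{\otimes m}\to M$ defines an element $F(x,\dots,x)\in P^m(M)$, without division by $m!$. The ring $P^*$ is commutative and contains $\bigoplus H^m(X,\Omega^m)$. Since $P^m(M)=0$ for $m>2n$, all power series in $x$ are finite sums.

We write $e_a\otimes e^a$ for the morphism $\sO\to\g\otimes\g$ dual to the form. Contraction of differential forms gives derivatives $\partial_y$, a gradient $\nabla$, and an operator
\[
\Lambda=\tfrac12\,\partial_{e_a}\partial_{e^a}:P^m(M)\longrightarrow P^{m-2}(M).
\]
They are induced by maps of vector bundles, and they act on $F(x,\dots,x)$ by the Leibniz rule.

We compute as if $\g$ were an ordinary Lie algebra with dual bases $e_a,e^a$, summing over repeated indices. Each formula abbreviates an equality of morphisms in $\sC$. This is legitimate because we use only tensor operations, the symmetry and invariance of the form, and the Lie and module identities. All signs due to the shift are contained in the symmetry of $\sC$.

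For a vector bundle $E$, put $\rho=\rho_E$ and $A=\rho(x)$; thus $A$ is the Atiyah class $\At(E)$. Put $D=\ad_x$. We use the following standard facts on Hodge cohomology \cite{Illusie,CR}.

Vector bundles have Chern classes in $\bigoplus H^m(X,\Omega^m)$, compatible with base change. With the sign convention $c_1=\At$ for line bundles,
\begin{equation}\label{eq:traces}
\tr(A^m)=s_m(E),\qquad \tr(D^m)=-s_m(T_X).
\end{equation}
The minus sign appears because $\g$ is odd. If $X$ is projective, there is a trace $\int:H^{2n}(X,\Omega^{2n})\to R$, also compatible with base change. It sends a Chern polynomial to the image in $R$ of the corresponding Chern number.

\subsection{Lefschetz operators}
Up to sign, $\Lambda$ is contraction with $\sigma^{-1}$. Let $L$ be multiplication by $-\frac12\langle x,x\rangle=\pm\sigma$. Then $[L,\Lambda]=m-n$ on $\Omega^m$.

In a local symplectic frame, $\Omega^*$ is a tensor product of $n$ exterior algebras on two generators. Each factor is the sum of the standard representation of $\mathfrak{sl}_2$ and two trivial ones. Therefore, if $R$ has characteristic zero, the divided powers $L^{(j)}=L^j/j!$ and $\Lambda^{(j)}=\Lambda^j/j!$ are endomorphisms of $\Omega^*$ over $R$.

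\begin{lemma}\label{lem:lefschetz}
Let $v\in P^m(M)$ with $m\le 2n$.
\begin{enumerate}
\item Put $j=2n-m$. If $\Lambda v=0$, then $v$ is killed by $\prod_{r=0}^{\lfloor j/2\rfloor}(r+1)(m-n+r)$.
\item Suppose that $R$ has characteristic zero and $m>n$. The automorphism $w=e^{\Lambda}e^{-L}e^{\Lambda}$ of $\Omega^*$ satisfies
\[
wv=\sum_{j\ge m-n}(-1)^{j-m+n}L^{(j-m+n)}\Lambda^{(j)}v .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the commutation relation gives $\Lambda L^{r+1}v=-(r+1)(m-n+r)L^rv$. Moreover $L^{\lfloor j/2\rfloor+1}v=0$ for degree reasons. Apply $\Lambda^{\lfloor j/2\rfloor+1}$ to this equality.

For (2), $w$ is the Weyl element, so $wv$ has degree $2n-m$. Take the component of that degree in $e^{-\Lambda}wv=e^{-L}e^{\Lambda}v$.
\end{proof}

\section{The Laplacian of a characteristic class}\label{sec:laplace}

\subsection{Newton classes}
For a polynomial $f(u)$ put $\check f(u)=f(-u)$. Invariance of the form gives
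\begin{equation}\label{eq:adjoint}
f(D)e_a\otimes e^a=e_a\otimes\check f(D)e^a .
\end{equation}
Define $z_f=[e_a,f(D)e^a]\in P^*(\g)$. This vanishes when $f$ is constant.

\begin{lemma}\label{lem:z}
We have $Dz_f=0$ and $\langle y,z_f\rangle=-\tr(\ad_yf(D))$. In particular $\nabla\tr f(D)=-z_{f'}$.
\end{lemma}

\begin{proof}
Since $D$ is a derivation, $Dz_f=[De_a,f(D)e^a]+[e_a,f(D)De^a]$. This is zero by \eqref{eq:adjoint}. Next,
\[
\langle y,z_f\rangle=\langle[y,e_a],f(D)e^a\rangle=-\langle e_a,[y,f(D)e^a]\rangle=-\tr(\ad_yf(D)).
\]
Finally, $\partial_y\tr f(D)=\tr(\ad_yf'(D))$ by cyclicity of the trace.
\end{proof}

The tensor $\phi=e^a\otimes e^b\otimes[e_a,e_b]$ is invariant and totally antisymmetric. Let $D_i$ denote $D$ acting on the $i$-th factor of $\g^{\otimes3}$. For $F\in R[u_1,u_2,u_3]$ define
\[
\Theta(F)=\langle\phi,F(D_1,D_2,D_3)\phi\rangle\in P^*.
\]
By antisymmetry, $\Theta(F)$ is unchanged when the variables are permuted. By invariance, it depends only on the image of $F$ in the domain $R[u_1,u_2,u_3]/(u_1+u_2+u_3)$. From now on we compute in this domain. Writing a trace as $\tr N=\langle e_b,Ne^b\rangle$, we obtain
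\begin{equation}\label{eq:theta}
\begin{split}
\tr\big(\ad_{e_a}f_3(D)\ad_{f_1(D)e^a}f_2(D)\big)
&=-\big\langle[e_a,e_b],f_3(D)[f_1(D)e^a,f_2(D)e^b]\big\rangle\\
&=-\Theta\big(f_1(-u_1)f_2(-u_2)f_3(u_3)\big).
\end{split}
\end{equation}

\begin{lemma}\label{lem:twoloop}
\begin{enumerate}
\item For even $m\ge2$,
\[
2\Lambda\tr(D^m)=-\frac m3\,\Theta\Big(\frac{u_1^{m+1}+u_2^{m+1}+u_3^{m+1}}{u_1u_2u_3}\Big).
\]
\item If $g$ is odd and $g_i=g(u_i)$, then $\langle z_g,z_g\rangle=\frac23\Theta(g_1g_2+g_2g_3+g_3g_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Differentiating twice and using \eqref{eq:theta}, we get
\[
2\Lambda\tr(D^m)=m\sum_{i+j=m-2}\tr(\ad_{e_a}D^i\ad_{e^a}D^j)
=-m\,\Theta\Big(\frac{u_2^{m-1}+u_3^{m-1}}{u_2+u_3}\Big).
\]
Now average over cyclic permutations of the variables. In the sum of the three permuted fractions, $u_1^{m-1}$ is multiplied by
\[
-\frac1{u_2}-\frac1{u_3}=\frac{u_1^2}{u_1u_2u_3}.
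\]
This proves (1), and also shows that the fraction in the statement is a polynomial.

(2) Since $g$ is odd, \eqref{eq:adjoint} gives $\ad_{z_g}=2\ad_{e_a}\ad_{g(D)e^a}$. By Lemma \ref{lem:z} and \eqref{eq:theta},
\[
\langle z_g,z_g\rangle=-\tr(\ad_{z_g}g(D))=2\Theta(g_1g_2).
\]
Average again over cyclic permutations.
\end{proof}

\subsection{Mukai vectors}
For a vector bundle $E$ put
\[
\kappa=\tfrac12\rho(e_a)\rho(e^a)-\tfrac1{48}\Theta(1)\ \in\ \End_\sC(E).
\]
This element is defined over $R$, since $6$ is invertible.

\begin{prop}\label{prop:heat}
Suppose that $R$ is a field of characteristic zero. For all $\zeta\in\End_\sC(E)$,
\[
\Lambda\big(\td^{1/2}\tr(\zeta e^A)\big)=\td^{1/2}\tr(\zeta\kappa\,e^A).
\]
\end{prop}

\begin{proof}
Put $h(u)=\log\frac{\sinh(u/2)}{u/2}$, $g=h'$ and $\psi=\frac12\tr h(D)$. Then $\td^{1/2}=e^\psi$ by \eqref{eq:traces}, and $\nabla\psi=-\frac12z_g$ by Lemma \ref{lem:z}. With $F=\tr(\zeta e^A)$, the Leibniz rule gives
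\begin{equation}\label{eq:leibniz}
e^{-\psi}\,2\Lambda(e^\psi F)=\big(2\Lambda\psi+\langle\nabla\psi,\nabla\psi\rangle\big)F+\big(2\Lambda F-\langle z_g,\nabla F\rangle\big).
\end{equation}

We start with the first bracket. By Lemma \ref{lem:twoloop} it equals
\[
\frac16\,\Theta\Big(\sum_{i<j}g_ig_j-\frac{\sum_iu_i^2g_i}{u_1u_2u_3}\Big)
=\frac16\,\Theta\Big(\sum_{i<j}\Big(g_i+\frac1{u_i}\Big)\Big(g_j+\frac1{u_j}\Big)\Big).
\]
We have $g(u)+1/u=\frac12\coth(u/2)$. Since $u_1+u_2+u_3=0$, the addition formula for $\coth$ shows that the last sum is $-1/4$. So the first bracket is $-\Theta(1)/24$.

For the second bracket, define
\[
B(f)=\tr\big(\zeta\,\rho(e_a)\,\rho(f(D)e^a)\,e^A\big).
\]
The morphism $\zeta$ commutes with the action of $\g$. Hence $\partial_yF=\tr(\zeta\rho(y)e^A)$. Also $\partial_ye^A=\rho\big(\frac{e^D-1}Dy\big)e^A$, so
\[
2\Lambda F=B\Big(\frac{e^u-1}u\Big).
\]
By \eqref{eq:adjoint}, $B(\check f)=\tr(\zeta\rho(f(D)e^a)\rho(e_a)e^A)$. Taking a commutator gives $B(f)-B(\check f)=\langle z_f,\nabla F\rangle$. Moving $\rho(f(D)e^a)$ around the trace, and using $e^A\rho(y)=\rho(e^Dy)e^A$, gives $B(\check f)=B(e^uf)$. Therefore
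\[
B\big((e^u-1)f\big)=-\langle z_f,\nabla F\rangle .
\]
Take $f=\frac1u-\frac1{e^u-1}=\frac12-g$. The result is $2\Lambda F-B(1)=\langle z_g,\nabla F\rangle$. So the second bracket in \eqref{eq:leibniz} is $B(1)$, and the proposition follows.
\end{proof}

\section{Vanishing in positive characteristic}\label{sec:charp}

\begin{thm}\label{thm:vanishing}
Let $X$ be a smooth quasi-projective variety of dimension $2n$, with a nondegenerate $2$-form, over a field of characteristic $p\ge5$. Let $q$ be a power of $p$, let $d\ge0$ be even, and let $f\in H^d(X,\Omega^d)$. Suppose that
\[
2n\le pd+q+p-4 .
\]
Then $f^p\,s_{q-1}(T_X)=0$, and $f^p\At(E)^q=0$ for every vector bundle $E$.
\end{thm}

\begin{proof}
The gradient of $f^p$ is zero. Hence multiplication by $f^p$ commutes with $\nabla$ and with $\Lambda$.

In characteristic $p$ we have $u_1^q+u_2^q+u_3^q=(u_1+u_2+u_3)^q=0$. By Lemma \ref{lem:twoloop}(1), $\Lambda\tr(D^{q-1})=0$. So $v=f^p\tr(D^{q-1})$ is killed by $\Lambda$.

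The degree of $v$ is $m=pd+q-1$, and we may assume $m\le 2n$. Then $j=2n-m$ is even and $0\le j\le p-3$. For $0\le r\le j/2$,
\[
2(m-n+r)=m-j+2r\equiv-(j+1-2r)\pmod p,\qquad 1\le j+1-2r\le p-2 .
\]
Also $r+1<p$. Thus every factor in Lemma \ref{lem:lefschetz}(1) is invertible, and $v=0$. This is the first assertion. Taking the gradient of $v$ and using Lemma \ref{lem:z}, we also obtain
\begin{equation}\label{eq:zvanishes}
f^p\,z_{u^{q-2}}=0 .
\end{equation}

We now use the identity $(a-b)^{q-1}=\sum a^ib^{q-1-i}$, as in Jacobson's formula for $p$-th powers. Applied to left and right multiplication by $A$, it gives
\[
\partial_yA^q=\sum_{i=0}^{q-1}A^i\rho(y)A^{q-1-i}=\rho(D^{q-1}y).
\]
Differentiating once more,
\[
2\Lambda A^q=\sum_{i+i'=q-2}\rho\big(D^i[e_a,D^{i'}e^a]\big)=\rho(z_{u^{q-2}}),
\]
because the terms with $i>0$ vanish by Lemma \ref{lem:z}. By \eqref{eq:zvanishes}, $\Lambda(f^pA^q)=0$.

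The degree is now $m=pd+q$, and again we may assume $m\le2n$. Then $j=2n-m$ is odd and $1\le j\le p-4$. For $0\le r\le(j-1)/2$,
\[
2(m-n+r)\equiv-(j-2r)\not\equiv0\pmod p .
\]
Lemma \ref{lem:lefschetz}(1) gives $f^pA^q=0$.
\end{proof}

The case $f=1$, $q=p$ is the first half of Theorem \ref{intro:A}.

\begin{corollary}\label{cor:charp}
In Theorem \ref{thm:vanishing}, suppose that $X$ is projective and that $f$ is an integral Chern polynomial. For every $m\ge q-1$ and every integral Chern polynomial $\gamma$, the Chern number $(f^ps_m\gamma)[X]$ is divisible by $p$.
\end{corollary}

\begin{proof}
For $m\ge q$ write $s_m=\tr(A^qA^{m-q})$, with $E=T_X$. Thus $f^ps_m$ vanishes in Hodge cohomology for all $m\ge q-1$. Multiply by $\gamma$ and apply the trace.
\end{proof}

\section{Denominators of Mukai vectors}\label{sec:mukai}

In this section $R$, $\sX$ and $X$ are as in Theorem \ref{intro:B}. A class in $P^*$ on $X$ is called \emph{integral} if it comes from $\sX$. Integral classes form a subring which contains the Chern classes of bundles on $\sX$. It is stable under $L^{(j)}$, $\Lambda^{(j)}$ and $w^{\pm1}$.

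Choose $\pi$, in an extension of $\Q_\ell$, with $\pi^{\ell-1}=-\ell$. By Legendre's formula, $\pi^{m-1}/m!$ is integral for $m\ge1$. It is a unit exactly when $m=\ell^r$ with $r\ge0$. In that case it is $1$ modulo $\pi$, by Wilson's theorem. Consequently
\begin{equation}\label{eq:sinh}
\frac2\pi\sinh\frac{\pi\xi}2\equiv\xi+\xi^\ell+\xi^{\ell^2}+\cdots\pmod\pi .
\end{equation}
By \eqref{eq:sqrt}, the degree $m$ part of $\td^{1/2}$ therefore becomes a Chern polynomial over $\Z_{(\ell)}$ after multiplication by $\ell^{\lfloor m/(\ell-1)\rfloor}$.

\subsection{The integrality theorem}

\begin{thm}\label{thm:mukai}
For every $E\in K_0(X)$, the class $\ell^{\lfloor n/(\ell-1)\rfloor}\ch(E)\td^{1/2}$ is integral.
\end{thm}

\begin{proof}
Since $\sX$ is regular, $K_0(\sX)\to K_0(X)$ is surjective. So we may assume that $E$ is a vector bundle on $\sX$. For $\zeta\in\End_\sC(E)$ defined on $\sX$, let $v_m(\zeta)$ be the degree $m$ part of $\td^{1/2}\tr(\zeta e^A)$ on $X$.

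The classes $\tr(\zeta A^i)$ are integral, and $\nu_\ell(i!)\le i/(\ell-1)$. Hence
\begin{equation}\label{eq:naive}
\ell^{\lfloor m/(\ell-1)\rfloor}v_m(\zeta)\ \text{ is integral.}
\end{equation}
For $\zeta=1$ this proves the theorem in degrees $m\le n$.

Let $m>n$. By Proposition \ref{prop:heat},
\[
\Lambda^{(j)}v_m(1)=\frac1{j!}\,v_{m-2j}(\kappa^j).
\]
The element $\kappa$ is defined on $\sX$. By \eqref{eq:naive}, the right side becomes integral after multiplication by $\ell^a$, where
\[
a=\nu_\ell(j!)+\Big\lfloor\frac{m-2j}{\ell-1}\Big\rfloor\le\frac{m-j}{\ell-1}.
\]
If $j\ge m-n$, then $a\le\lfloor n/(\ell-1)\rfloor$. Only these $j$ occur in Lemma \ref{lem:lefschetz}(2). So $\ell^{\lfloor n/(\ell-1)\rfloor}wv_m(1)$ is integral, and we conclude by applying $w^{-1}$.
\end{proof}

\begin{rmk}
Sawon \cite{Sawon} computed $\td^{1/2}[S^{[n]}]=(n+3)^n/(4^nn!)$. When $n$ is a power of $\ell$, its valuation is $-\lfloor n/(\ell-1)\rfloor$. So the exponent cannot be lowered for these $n$.
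\end{rmk}

\subsection{Divisibility of Newton numbers}

\begin{prop}\label{prop:newton}
Let $q$ be a power of $\ell$ with $n<q-q/\ell$. For every $m\ge q-1$ and every integral Chern polynomial $\gamma$, the number $(s_m\gamma)[X]$ is divisible by $\ell$.
\end{prop}

\begin{proof}
We use the classical relation between Chern characters and Steenrod operations \cite{Adams}, together with Milnor's primitive operations \cite{Milnor}. Everything takes place in a ring of symmetric functions.

Let $\sA$ be the ring of symmetric power series in $\xi_1^2,\dots,\xi_n^2$ over $\F_\ell$, with $\deg\xi_i=1$. The Chern numbers of $X$ define a functional $\int:\sA\to\F_\ell$, supported in degree $2n$. Put $e=\xi_1\cdots\xi_n$ and $M=e^{-1}\sA$. Give $M$ the pairing $(\mu,\mu')=\int e^2\mu\mu'$, and let $N$ be its radical. Then $I=eN$ is a homogeneous ideal of $\sA$. We must show that it contains $s_m$ for all even $m\ge q-1$, the odd Newton classes being zero.

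Let $\Sigma$ be the automorphism $\xi_i\mapsto\xi_i+\xi_i^\ell+\xi_i^{\ell^2}+\cdots$, whose inverse is $\xi_i\mapsto\xi_i-\xi_i^\ell$. It acts on $M$. Let $\Sigma_i$ be its component raising degrees by $i$.

Take a homogeneous $\gamma\in\sA$ of degree $d$, and lift it to an integral symmetric polynomial. There is an integral polynomial $E_\gamma$ in the exterior powers of $T_X$ with
\[
\ch(E_\gamma)=\gamma\big(2\sinh\tfrac{\xi_1}2,\dots,2\sinh\tfrac{\xi_n}2\big),
\]
since $(2\sinh\frac\xi2)^2=\exp(\xi)+\exp(-\xi)-2$. Let $a\in\{1,2\}$, and multiply the degree $d+i$ part of $\ch(E_\gamma)\td^{a/2}$ by $\pi^i$. By \eqref{eq:sqrt} and \eqref{eq:sinh}, the result has integral coefficients and reduces to the degree $d+i$ part of $e^a\Sigma(\gamma/e^a)$.

For $a=2$, the Riemann--Roch theorem now gives $\int e^2\Sigma(\gamma/e^2)=\int\gamma$. Thus $\Sigma$ is an isometry of $M$, and every $\Sigma_i$ preserves $N$.

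For $a=1$, pair Theorem \ref{thm:mukai} with integral Chern polynomials. If $i>n$, the valuation of $\pi^i$ exceeds $\lfloor n/(\ell-1)\rfloor$. Hence
\begin{equation}\label{eq:sigma}
\Sigma_i(M)\subset N\qquad\text{for }i>n .
\end{equation}

For $r\ge1$ let $Q_r$ be the derivation $\xi_i\mapsto\xi_i^{\ell^r}$. It acts on $M$, and $Q_1=\Sigma_{\ell-1}$. Evaluating on the $\xi_i$ shows that $\Sigma Q_r\Sigma^{-1}=Q_r+Q_{r+1}+\cdots$. Multiplying on the right by $\Sigma$ and comparing degrees, we get
\[
Q_{r+1}=[\Sigma_{\ell^{r+1}-\ell^r},Q_r].
\]
So every $Q_r$ preserves $N$. If $q=\ell^r$, then \eqref{eq:sigma} and the hypothesis on $n$ give $Q_r(M)\subset N$.

We have $Q_r(1/e)=-s_{q-1}/(2e)$, so $s_{q-1}\in I$. The Leibniz rule then gives $Q_r(\sA)\subset I$. Finally take the unit $c=\prod(1-\xi_i^2)$. We find
\[
c^{-1}Q_r(c)=-\sum_{j\ge1}s_{q-1+2j}\in I .
\]
Since $I$ is homogeneous, every summand lies in $I$.
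\end{proof}

\section{Bordism classes of symplectic varieties}\label{sec:bordism}

\subsection{All relations modulo a large prime}
We regard the mod $\ell$ Chern numbers of a symplectic $2n$-fold as a linear form on the degree $2n$ part of $\F_\ell[c_2,c_4,\dots]$.

\begin{thm}\label{thm:span}
Let $n\le\ell-2$. Consider either all symplectic $2n$-folds over a field of characteristic $\ell$, or all those with symplectic good reduction at $\ell$. In both cases the span of their mod $\ell$ Chern numbers is the annihilator of the ideal $(s_m:m\ge\ell-1)$. A basis is given by the products
\[
S^{[j_1]}\times\dots\times S^{[j_r]},\qquad \tfrac{\ell-3}2\ge j_1\ge\dots\ge j_r\ge1,\quad \textstyle\sum j_i=n .
\]
\end{thm}

\begin{proof}
The span is contained in the annihilator, by Corollary \ref{cor:charp} in the first case and by Proposition \ref{prop:newton} in the second, both with $q=\ell$.

Since $n<\ell$, the monomials $s_{2\lambda}=\prod s_{2\lambda_i}$, for partitions $\lambda$ of $n$, form a basis in degree $2n$. So the dimension of the annihilator is the number of partitions of $n$ with all parts at most $(\ell-3)/2$.

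For two such partitions $\lambda$ and $\mu$, the number $s_{2\lambda}[\prod S^{[\mu_i]}]$ vanishes unless $\lambda$ refines $\mu$. For $\lambda=\mu$ it equals $\prod s_{2\mu_i}[S^{[\mu_i]}]$ times the factorials of the multiplicities of the parts. This is prime to $\ell$, by \eqref{eq:OSV} and $n<\ell$. Hence the listed products are linearly independent.
\end{proof}

This completes the proof of Theorem \ref{intro:A}.

\begin{exmp}
For sixfolds and $\ell=5$, the relations are
\[
c_2^3\equiv c_6,\qquad c_2c_4\equiv3c_6\pmod5 .
\]
The three known deformation types of irreducible symplectic sixfolds satisfy them. Their numbers $(c_2^3,c_2c_4,c_6)$ are $(36800,14720,3200)$, $(30208,6784,448)$ and $(30720,7680,1920)$; see \cite{EGL,NWKummer,MRS}. The twisted class $y_6$ comes from a subvariety of $(\mathbb P^1)^3\times\mathbb P^5$ and has $s_6=\pm672$. So it violates them.
\end{exmp}

\subsection{Failure of generation}\label{subsec:final}

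\begin{lemma}\label{lem:y}
We have $\nu_\ell(\td^{1/2}[y_{\ell+1}])=-1$.
\end{lemma}

\begin{proof}
For symplectic bundles, $\log\td=\sum t_m$, where $m\ge2$ is even and $t_m=-\frac{B_m}{m\cdot m!}s_m$. The coefficient of $s_m$ is $\ell$-integral for $m<\ell-1$. So in degree $\ell+1$, modulo $\ell$-integral Chern polynomials,
\[
\td\equiv t_{\ell+1}+t_2t_{\ell-1},\qquad \td^{1/2}\equiv\tfrac12t_{\ell+1}+\tfrac14t_2t_{\ell-1}.
\]
Hence $4\td^{1/2}\equiv\td+t_{\ell+1}$. Kummer's congruence gives $B_{\ell+1}/(\ell+1)\equiv1/12$ modulo $\ell$. So the coefficient of $s_{\ell+1}$ in $t_{\ell+1}$ has valuation $-1$. Now apply Proposition \ref{prop:twisted}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:C}]
(1) Write $n=a\ell+b$ with $\frac{\ell+1}2\le b\le\ell-2$. Suppose first that $a>0$. Apply Corollary \ref{cor:charp} with $p=q=\ell$ and $f=s_{2a}$. Since $s_{2a}^\ell\equiv s_{2a\ell}$ modulo $\ell$, the homomorphism
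\[
\MSp^{-2n}\longrightarrow\F_\ell,\qquad y\longmapsto(s_{2a\ell}\,s_{2b})[y],
\]
vanishes on all symplectic varieties.

Neither $2a\ell+1$ nor $2b+1$ is a power of $\ell$, so Proposition \ref{prop:twisted} provides classes $y_{2a\ell}$ and $y_{2b}$. On their product the homomorphism takes the value $s_{2a\ell}[y_{2a\ell}]\,s_{2b}[y_{2b}]\ne0$. Its kernel is the required subgroup. If $a=0$, use $f=1$, the number $s_{2b}$ and the class $y_{2b}$.

(2) The divisibility is Proposition \ref{prop:newton} with $m=2n$. Since $q<2n+1<2q$, the number $2n+1$ is not a power of $\ell$. So the class $y_{2n}$ exists and has $s_{2n}$ prime to $\ell$.

(3) Put $m=\lfloor n/(\ell-1)\rfloor$ and consider
\[
\MSp^{-2n}\longrightarrow\Q/\ell^{-m}\Z_{(\ell)},\qquad y\longmapsto\td^{1/2}[y].
\]
Its image is a finite cyclic $\ell$-group. By Theorem \ref{thm:mukai}, it vanishes on the varieties with symplectic good reduction at $\ell$.

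Write $n=a\frac{\ell+1}2+b$ with $a=\lfloor2n/(\ell+1)\rfloor$. The number $\td^{1/2}[y]$ is multiplicative in $y$, and $\td^{1/2}[S]=c_2[S]/24=1$. By Lemma \ref{lem:y}, the class $y_{\ell+1}^a[S]^b$ has $\td^{1/2}$ of valuation $-a$. So the image has order at least $\ell^{a-m}$, and the kernel is the required subgroup.
\end{proof}

\end{document}
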